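# A Short Proof of the Minrank Lower Bound for Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The shortest linear index code for a side information graph $G$ over a field $\mathbb{F}$ has length $\mathrm{minrk}_{\mathbb{F}}(G)$. Haviv and Langberg (ISIT'12) proved that for a constant size field and a constant $p$, the minrank of the random graph $G(n,p)$ is almost surely $\Omega(\sqrt n)$. Golovnev, Regev and Weinstein (RANDOM'17) sketched a shorter proof of this bound and, by a longer argument, improved it to the optimal $\Omega(n/\log n)$. We simplify both arguments.

1. We prove the theorem of Haviv and Langberg in one paragraph, including its dependence on $p$ and $|\mathbb{F}|$. The proof deletes row bases one after another and then takes a single union bound.

2. We show that deleting column bases as well gives $\Omega(n/\log^2 n)$, and that one extremal choice gives $\Omega(n/\log n)$. The last argument remains optimal as $p$ approaches $1$. Over a constant size field, the minrank of $G(n,1-\frac cn)$ is almost surely $\Theta(c/\log c)$ whenever $c\to\infty$ and $c\le n/2$.

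# 1 Introduction

An instance of *index coding*, a problem posed by Birk and Kol [3], consists of a finite field $\mathbb{F}$ and a graph $G$ on the vertex set $[n]=\{1,\dots,n\}$. Each vertex $i$ is a receiver that wants the character $x_i$ of a word $x\in\mathbb{F}^n$ and already holds the characters of its neighbors. A sender who knows $x$ has to serve all the receivers with one broadcast, as short as possible.

Bar-Yossef, Birk, Jayram and Kol [2] showed that the optimal length of a *linear* broadcast is the *minrank* of $G$, a parameter that goes back to Haemers [6] (see Definition 2.1). It is at least the independence number of $G$ and at most the clique cover number $\chi(\overline G)$. For the random graph $G(n,p)$ with constant $p$, these bounds only place it between $\Omega(\log n)$ and $O(n/\log n)$. Following a question of Lubetzky and Stav [9], Haviv and Langberg proved the lower bound below, which we state with an explicit constant.

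**Theorem 1.1** ([7, Theorems 1.2 and 4.3]). *For every finite field $\mathbb{F}$ and $p\in(0,1)$, both of which may depend on $n$, almost surely*
$$\mathrm{minrk}_{\mathbb{F}}(G(n,p))>\min\left\{\frac n2,\ \sqrt{\frac{n\log\frac1p}{24\log|\mathbb{F}|}}\right\}.$$
*In particular, the minrank is almost surely $\Omega(\sqrt n)$ when $|\mathbb{F}|$ and $p$ are constant.*

The truncation at order $n$ is left implicit in [7]. It is necessary, since the minrank never exceeds $n$.

The proof in [7] passes to directed random graphs and divides the receivers according to the Hamming weight of the vectors they use for decoding. One class is handled by a union bound over codes, codewords and sets of receivers, and the other by a covering argument.

The simplest earlier proof that we know is sketched, for $\mathbb{F}_2$ and $p=\frac12$, by Golovnev, Regev and Weinstein [5, Section 1.2]. It combines a union bound over all matrices of rank $k$ with a *sparsity lemma*, by which such a matrix has $\Omega(n^2/k)$ nonzero entries if its diagonal has no zeros. They prove the lemma by Markov's inequality and a covering argument. It also follows from Turán's theorem [1].

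The main result of [5] is the stronger bound $\Omega\big(n\log\frac1p/\log\frac{n|\mathbb{F}|}{p}\big)$. Its proof uses the sparsity lemma, an induction that finds a principal submatrix with sparse bases, and a union bound over the size, rank and sparsity of that submatrix. Azuma's inequality then amplifies the probability. Alon, Balla, Gishboliner, Mond and Mousset [1] extended the method to all fields. They note that a gap between the lower and upper bounds remains when $\omega(n^{-1})\le 1-p\le n^{-1+o(1)}$.

## 1.1 Our Contribution

**The $\Omega(\sqrt n)$ bound.** Our proof of Theorem 1.1 uses no lemmas and works directly with the undirected graph. Its union bound is the one in the sketch of [5]. The sparsity lemma is replaced by one observation: after several row bases are deleted in succession, every surviving vertex has a neighbor in each of them. This is a linear algebraic form of the familiar greedy argument for Turán-type bounds. The fact behind it, that a basis meets every nonzero coordinate, is also used in [5, 7]. Since the sketch of [5] is already short, the saving over it is limited to this step. The saving is larger for the optimal bound.

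**The optimal bound.** We next give a short proof of the following theorem.

**Theorem 1.2.** *Let $\mathbb{F}$ be a finite field, let $p\in(0,1)$, and put $x=n\log\frac1p$. With probability at least $1-2\cdot 44^{-n}$,*
$$\mathrm{minrk}_{\mathbb{F}}(G(n,p))>\frac1{32}\cdot\min\left\{n,\ \frac{x}{\log\big(|\mathbb{F}|(1+x)\big)}\right\}.$$

From [5] we take the encoding of a matrix by a row basis and a column basis, and the greedy choice of light bases. We need no sparsity lemma, induction or martingale, and our union bound runs over a single parameter. The submatrix is found by minimizing one quantity, a step that resembles the removal of dense subcodes by Khanna, Putterman and Sudan [8].

Theorem 1.2 has $\log x$ where the bounds of [1, 5] have $\log n$. Let $p=1-\frac cn$ with $c\to\infty$ and $c\le n/2$. Then $x=\Theta(c)$, and almost surely $\chi(\overline{G(n,p)})=O(c/\log c)$ by the results of Bollobás [4] and Łuczak [10]. Hence, over a constant size field, the minrank is almost surely $\Theta(c/\log c)$. For such fields this closes the gap noted in [1].

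## 1.2 Outline

Section 2 fixes the terminology. Section 3 contains the entire proof of Theorem 1.1 and relies only on Definition 2.1. Section 4, which is independent of it, proves the stronger bounds. Section 5 closes with remarks and questions.

# 2 Preliminaries

Throughout, $\mathbb{F}$ is a finite field of size $q$, and $\log$ is to base $2$. An event holds *almost surely* if its probability tends to $1$ as $n$ grows.

**Definition 2.1.** *Let $G$ be a graph on $[n]$. A matrix $A\in\mathbb{F}^{n\times n}$ is* supported on *$G$ if $\{i,j\}$ is an edge whenever $i\ne j$ and $A_{ij}\neq0$. It* represents *$G$ if, in addition, its diagonal has no zeros. The* minrank *$\mathrm{minrk}_{\mathbb{F}}(G)$ is the least rank of a matrix that represents $G$.*

The following notions are used only in Section 4. The *weight* $w(\cdot)$ of a vector or a matrix is its number of nonzero entries. A *line* of a matrix is a row or a column, and to *erase* a line is to replace its entries by zeros. Erasing a line does not increase the rank, destroys at most one diagonal entry, and preserves being supported on $G$.

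**Definition 2.2.** *A* cross *of a matrix consists of a set of rows that forms a basis of the row space and a set of columns that forms a basis of the column space, together with their indices. Its* weight *is the sum of the weights of these lines.*

**Claim 2.3** (see [5]). *A matrix $A$ is determined by any one of its crosses. The weight of the cross is at least twice the number of nonzero diagonal entries of $A$.*

**Proof:** Let $I$ and $J$ index the rows and the columns of the cross. A vector $y^TA$ that vanishes on $J$ is zero, because the columns in $J$ span all the columns. So each row of $A$ is the only vector in the span of the rows in $I$ that has the given entries on $J$.

If $A_{ii}\ne0$, then some row in $I$ is nonzero in position $i$, since these rows span row $i$. The same holds for some column in $J$. ∎

# 3 The $\Omega(\sqrt n)$ Lower Bound

The idea is that a row basis must account for the diagonal entry of every other row. A matrix of rank $k$ allows about $n/k$ bases to be deleted in succession, and each of them forces about $n$ edges into the graph.

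**Theorem 3.1.** *For every $p\in(0,1)$ and every integer $1\le k\le n/2$,*
$$\Pr\big[\mathrm{minrk}_{\mathbb{F}}(G(n,p))\le k\big]\le q^{2nk}\cdot p^{\,n^2/(8k)}.$$

**Proof:** Fix a matrix $M\in\mathbb{F}^{n\times n}$ of rank at most $k$ with no zeros on its diagonal. Delete a basis of its rows, then a basis of the remaining rows, and so on, for $\lfloor\frac n{2k}\rfloor\ge\frac n{4k}$ rounds, so that at least $\frac n2$ rows survive. A surviving row $i$ has $M_{ii}\ne0$ and is spanned by the rows deleted in any one round, so every round deleted a row $h$ with $M_{hi}\neq0$. These $\frac n2\cdot\frac n{4k}$ or more distinct pairs $\{h,i\}$ are edges of every graph that $M$ represents, hence $M$ represents $G(n,p)$ with probability at most $p^{n^2/(8k)}$. Since $M$ is the product of an $n\times k$ matrix and a $k\times n$ matrix, the union bound runs over at most $q^{2nk}$ matrices. ∎

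**Proof of Theorem 1.1:** Let $k$ be the integer part of the claimed bound. If $k=0$ there is nothing to prove. Otherwise $n\log\frac1p\ge24k^2\log q$, so the probability in Theorem 3.1 is at most $q^{2nk}\cdot q^{-3nk}=q^{-nk}$. ∎

# 4 The Optimal Lower Bound

The proof above pays for a description of the entire matrix. We now pay only for the nonzero entries of one cross. Let $\mathcal M_k$ be the set of matrices in $\mathbb{F}^{n\times n}$ that have rank at most $k$ and at least $\frac n2$ nonzero diagonal entries.

## 4.1 Crosses Are Heavy

A matrix with a light cross has a short description but forces many edges. The next lemma says that the random graph supports no such matrix.

**Lemma 4.1.** *Let $k\ge1$ be an integer and let $d\ge2$ satisfy $p^{d/8}\le\frac1{22kq}$. With probability at least $1-2p^{dn/8}$, every cross of every $A\in\mathcal M_k$ supported on $G(n,p)$ has weight greater than $w(A)/d$.*

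**Proof:** Consider the matrices $A\in\mathcal M_k$ that have a cross of weight $t$ and satisfy $w(A)\ge dt$. By Claim 2.3, $t\geq n$ and $A$ is determined by the cross. The cross is given by two subsets of $[n]$ and by $t$ nonzero values placed among at most $2kn$ positions. The number of such matrices is therefore at most
$$4^n\binom{2kn}{t}q^t\le4^t\Big(\frac{2ekn}{t}\Big)^tq^t\le(22kq)^t\le p^{-dt/8}.$$
Each of them has at least $dt-n\ge dt/2$ nonzero entries off the diagonal, so it is supported on $G(n,p)$ with probability at most $p^{dt/4}$. The union bound gives a failure probability of at most $\sum_{t\ge n}p^{dt/8}\le2p^{dn/8}$. ∎

Before choosing a cross with care, we show that *arbitrary* crosses already give a nearly linear bound. This proposition is not needed for Theorem 1.2.

**Proposition 4.2.** *For constant $q$ and $p$, almost surely $\mathrm{minrk}_{\mathbb{F}}(G(n,p))=\Omega(n/\log^2n)$.*

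**Proof:** Put $d=\max\{2,\ 8\log(22nq)/\log\frac1p\}$, $R=\lceil4d\ln n\rceil$ and $k=\lfloor\frac n{4R}\rfloor=\Omega(n/\log^2n)$. Almost surely the graph satisfies the conclusion of Lemma 4.1. Suppose that it is represented by a matrix of rank at most $k$, and erase a cross of the current matrix $R$ times in a row. At most $2kR\le\frac n2$ diagonal entries are lost, so we never leave $\mathcal M_k$.

A cross of weight $t$ contains at least $t/2$ distinct nonzero entries, so every round removes more than a $\frac1{2d}$ fraction of the weight. The final weight is less than $n^2e^{-R/(2d)}\le1$, which is impossible in $\mathcal M_k$. ∎

## 4.2 Finding a Light Cross

To save the remaining logarithm, we erase lines only when this lowers the rank enough to be worthwhile.

**Lemma 4.3.** *Let $M\in\mathbb{F}^{n\times n}$ have rank at most $k$ and no zeros on its diagonal. By erasing lines of $M$ one can obtain a matrix $A\in\mathcal M_k$ that has a cross of weight at most $\frac{4k}n\cdot w(A)$.*

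**Proof:** Choose a set of lines whose erasure yields a matrix $A$ that minimizes
$$(\text{number of erased lines})+\frac n{2k}\cdot\mathrm{rank}(A).$$
Erasing nothing gives a value of at most $\frac n2$. Hence at most $\frac n2$ lines are erased, and $A\in\mathcal M_k$.

Choose a row basis of $A$ greedily, scanning the rows from lightest to heaviest. For an integer $\tau\ge1$, let $a_\tau$ count the rows of weight at least $\tau$, and let $b_\tau$ count the basis rows among them. The rows of weight below $\tau$ are spanned by the basis rows of weight below $\tau$, so erasing the other $a_\tau$ rows lowers the rank by $b_\tau$. By minimality, $b_\tau\le\frac{2k}n a_\tau$. The basis therefore has weight
$$\sum_{\tau\ge1}b_\tau\le\frac{2k}n\sum_{\tau\ge1}a_\tau=\frac{2k}n\cdot w(A).$$
The same argument gives a column basis with the same bound. ∎

The lower bound follows by comparing the two lemmas.

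**Theorem 4.4.** *For every $p\in(0,1)$ and every integer $1\le k\le\frac n8$ with $k\log(22kq)\le\frac n{32}\log\frac1p$,*
$$\Pr\big[\mathrm{minrk}_{\mathbb{F}}(G(n,p))\le k\big]\le2p^{\,n^2/(32k)}.$$

**Proof:** The hypotheses are those of Lemma 4.1 for $d=\frac n{4k}$. If a matrix of rank at most $k$ represents the graph, then the matrix obtained from it by Lemma 4.3 violates the conclusion of Lemma 4.1. ∎

**Proof of Theorem 1.2:** Let $k$ be the integer part of the claimed bound. We may assume that $k\ge1$. Since $k\le\frac x{32}$, we have $22kq\le q(1+x)$, and so $k\log(22kq)\le\frac x{32}$. Theorem 4.4 applies and bounds the failure probability by $2p^{n^2/(32k)}\le2(22kq)^{-n}\le2\cdot44^{-n}$. ∎

# 5 Concluding Remarks and Open Questions

The exponent in Theorem 4.4 is optimal up to a constant factor. Indeed, split $[n]$ into $k$ parts of nearly equal size. With probability at least $p^{n^2/(2k)}$ every part is a clique, and then the minrank is at most $k$.

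Our counting uses the finiteness of $\mathbb{F}$. The bound of [1] holds over every field, but it has $\log n$ in the denominator. It would be interesting to find an equally short argument showing that the minrank of $G(n,1-\frac cn)$ is $\Theta(c/\log c)$ over the reals. Our proofs also depend on linearity at every step, so they leave untouched the question of Lubetzky and Stav [9] on *non-linear* index codes for random graphs.
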